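# UNANIMOUS FREE LUNCH AND LARGE FINANCIAL MARKETS

Claude

*Autonomous unpublished manuscript*

We prove a fundamental theorem of asset pricing (FTAP) for large financial markets in which the obstruction to a bicontiguous sequence of martingale measures is a single sequence of trades, one in each market, that all agents regard as a free lunch. No nets are needed, the hedges do not depend on the agent, and utilities need not be concave. The largest size of such a free lunch is determined exactly by a duality formula. The agents agree along an analytic filter of markets, and we show that this is optimal: neither a subsequence nor any analytic filter fixed in advance will do. Moreover, no Borel condition on a market is equivalent to the existence of a bicontiguous sequence of martingale measures.

**1. Introduction.** Kabanov and Kramkov [7] modeled a large financial market as a sequence of ordinary markets with probabilities $P^n$. The role of an equivalent martingale measure is then played by a sequence of martingale measures $(Q^n)$ that is *bicontiguous*, meaning that each of $(P^n)$ and $(Q^n)$ is contiguous with respect to the other. Absence of asymptotic arbitrage of the first kind characterizes the existence of $(Q^n)$ with $(P^n)\lhd(Q^n)$. Absence of asymptotic arbitrage of the second kind gives only a weak form of the opposite relation; see [8, 15, 16].

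Klein [12] characterized bicontiguity by no asymptotic free lunch, an analogue of the condition of Kreps [17]. She also showed that excluding free lunches with bounded risk is not enough in general, although it is enough for continuous prices [13]. In [14], building on Frittelli [6], she gave a characterization by preferences: no asymptotic market free lunch (NAMFL) for monotone concave utilities. An asymptotic market free lunch is a *net* of claims. Every agent extracts a sequence of claims from the net and chooses his or her own hedges for them.

Later work has changed the setting. Cuchiero, Klein and Teichmann [3] treat markets on one probability space, using generalized portfolios subject to a coherence assumption. Cuchiero, Klein, Köstenberger and Schmidt [2] extend the two one-sided theorems to one-period models under uncertainty. For general sequences of markets, [12] and [14] are the strongest two-sided results known to us.

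The present paper strengthens the main theorem of [14] under the same assumption on the market. If there is no bicontiguous sequence of martingale measures, we construct one claim and one hedge in each market, before any agent is consulted. This sequence is a free lunch for every finite increasing utility that is left continuous at $0$, and for all contiguous beliefs. We call it a *unanimous free lunch* (Theorem 4.1).

The result has an exact quantitative form (Theorem 4.2). The largest expected payoff of a unanimous free lunch equals the smallest mass of $(P^n)$ that a contiguous sequence of martingale measures must asymptotically miss. One endpoint of this formula is the FTAP. The other characterizes the existence of martingale measures with $(Q^n)\lhd(P^n)$.

Each agent recognizes the free lunch along a subsequence of markets. One would like this subsequence to be the same for all agents or, failing that, to have some other fixed mode of convergence, such as convergence in density or an iterated limit. We prove that this is impossible for every mode of convergence given by an analytic filter, already for one-period markets on a countable probability space (Theorem 6.2).

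Several ideas are taken from earlier work. The separation argument and the mixing of measures follow [12, 14, 16, 17]. Indexing neighborhoods by sequences of integers and passing to finite initial segments is a standard device of descriptive topology [9]. Section 6 is inspired by the transfinite weak-star sequential closures of Mazurkiewicz and Banach (see [18]) and by the theorem of Kaufman and Solovay that the closed sets of uniqueness do not form a Borel class (see [11]).

Section 2 fixes the notation for a small market, and Section 3 defines unanimous free lunch. The main results are stated and proved in Section 4. Section 5 applies them to NAMFL and to superhedging. Section 6 contains the optimality results. The Appendix collects facts on contiguity, two estimates for utility functions and the descriptive set theory that we use.

**2. Notation for a small market.** Let $S$ be an $\mathbb R^d$-valued semimartingale on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions. A predictable $S$-integrable process $H$ is admissible if $H\cdot S$ is bounded below by a constant. Let $\mathbf K$ be the set of terminal values $(H\cdot S)_\infty$ of those admissible integrals that converge a.s., and put

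$$\mathbf C=(\mathbf K-L^0_+)\cap L^\infty .$$

Let $M$ be the set of probabilities $Q\ll P$ under which every $\xi\in\mathbf K$ is integrable with $E_Q[\xi]\le0$. Let $M_e$ consist of those $Q\in M$ that are equivalent to $P$. Since $\xi\wedge k\in\mathbf C$ for $\xi\in\mathbf K$, monotone convergence gives

$$M=\{Q\ll P: E_Q[f]\le 0\text{ for all }f\in\mathbf C\}.\tag{2.1}$$

In particular, $M$ is closed under countable convex combinations.

We call the elements of $M$ martingale measures. For locally bounded $S$ they are the absolutely continuous local martingale measures. In general, if $M_e\ne\varnothing$, the equivalent sigma-martingale measures are dense in $M$ in total variation [5], so they may be used instead in Theorems 4.1 and 4.2.

The only result from stochastic analysis that enters the proofs is the following.

THEOREM 2.1 (Delbaen and Schachermayer [4, Theorem 4.2], [5, Theorem 4.1]). *If $M_e\neq\varnothing$, then the convex cone $\mathbf C$ is weak-star closed in $L^\infty$.*

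**3. Large financial markets and unanimous free lunch.** Consider a sequence of small markets indexed by $n\in\mathbb N=\{1,2,\dots\}$, with corresponding objects $P^n,\mathbf C^n,M^n,M^n_e$. As in [14], we assume throughout that

$$M_e^n\ne\varnothing\qquad\text{for all }n.\tag{3.1}$$

We write $(R^n)\lhd(P^n)$ if $P^n(A^n)\to0$ implies $R^n(A^n)\to0$, and $(R^n)\lhd\rhd(P^n)$ if the converse holds as well. For $0<\varepsilon\le1$ let

$$D^{\varepsilon,n}=\{w\in L^\infty(P^n):0\le w\le1,\ E_{P^n}[w]\ge\varepsilon\}.$$

Let $\mathbb U_*$ be the class of nondecreasing functions $u:\mathbb R\to\mathbb R$ that are left continuous at $0$. Let $\mathbb U_2\subset\mathbb U_*$ be the subclass of concave functions.

DEFINITION 3.1. An *agent* consists of a utility $u\in\mathbb U_*$ and probabilities $R^n\ll P^n$ with $(R^n)\lhd(P^n)$. The agent is *standard* if $u\in\mathbb U_2$ and $R^n=P^n$ for all $n$.

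A filter on $\mathbb N$ is *free* if it contains all cofinite sets and does not contain $\varnothing$. It is *analytic* if it is an analytic subset of $2^{\mathbb N}$.

DEFINITION 3.2. A sequence $Y^n\in L^\infty(P^n)$ is *unanimously acceptable* if, for every agent,

$$\limsup_{n\to\infty}E_{R^n}[u(Y^n)]\ge u(0).$$

It is *acceptable along* a free filter $\mathfrak F$ if, for every agent and every $\eta>0$,

$$\{n:E_{R^n}[u(Y^n)]\ge u(0)-\eta\}\in\mathfrak F.$$

The second property implies the first. It also implies that any countably many agents accept $(Y^n)$ along a common subsequence: choose $n_k$ in the intersection of the above sets for the first $k$ agents and $\eta=1/k$.

DEFINITION 3.3. A *unanimous free lunch of size* $\varepsilon\in(0,1]$ consists of hedges $f^n\in\mathbf C^n$ and claims $w^n\in D^{\varepsilon,n}$, $n\in\mathbb N$, such that $(f^n-w^n)$ is unanimously acceptable. There is *no unanimous free lunch* (NUFL) if none exists for any $\varepsilon\in(0,1]$.

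For comparison, NAMFL($\mathbb U$) of [14, Definition 3.2] requires the following. For every $\varepsilon$ and every net $w^\gamma\in D^{\varepsilon,n_\gamma}$ there are $u\in\mathbb U$ and $R^n\sim P^n$ with $(R^n)\lhd\rhd(P^n)$ such that

$$\limsup_{k\to\infty}\ \sup_{f\in\mathbf C^{n_k}}E_{R^{n_k}}[u(f-w^k)]<u(0)$$

for every sequence $(w^k)$ taken from the net. Clearly NAMFL($\mathbb U_2$) implies NUFL. Formally NUFL asks for much less. It tests only one claim per market, the hedge is prescribed, and any agent from a larger class may veto the trade.

**4. A FTAP based on no unanimous free lunch.**

THEOREM 4.1. *The following conditions are equivalent:*

(i) *NUFL holds.*

(ii) *There are $Q^n\in M^n_e$ with $(Q^n)\lhd\rhd(P^n)$.*

(iii) *There is one $u\in\mathbb U_2$ such that, for every $\varepsilon\in(0,1]$,*

$$\sup_{n}\ \sup_{f\in\mathbf C^n}\ \sup_{w\in D^{\varepsilon,n}}E_{P^n}[u(f-w)]<u(0).$$

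Condition (i) is formally weaker than NAMFL($\mathbb U_2$). Condition (iii) is formally stronger than the uniform version of NAMFL($\mathbb U_2$) in [14], where the utility and the beliefs may depend on $\varepsilon$. So Theorem 4.1 contains Theorem 4.2 and Corollary 5.3 of [14].

For the quantitative version, let $\mathcal Q$ be the set of sequences $\mathbf Q=(Q^n)$ with $Q^n\in M^n$ and $(Q^n)\lhd(P^n)$. Write $Z^n=dQ^n/dP^n$ and define

$$\operatorname{sing}(\mathbf Q)=\lim_{\delta\downarrow0}\limsup_{n\to\infty}P^n(Z^n<\delta),\qquad \sigma=\inf_{\mathbf Q\in\mathcal Q}\operatorname{sing}(\mathbf Q),$$

with $\sigma=1$ if $\mathcal Q=\varnothing$. We have

$$\operatorname{sing}(\mathbf Q)=0\iff(P^n)\lhd(Q^n).\tag{4.1}$$

Indeed, one direction follows from $P^n(A)\le P^n(Z^n<\delta)+Q^n(A)/\delta$, and the other from $Q^n(Z^n<\delta)\le\delta$.

THEOREM 4.2. (a) *A unanimous free lunch of size $\varepsilon\in(0,1]$ exists if and only if $\varepsilon\le\sigma$. In that case it can be chosen to be acceptable along an analytic free filter.*

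(b) *If $\mathcal Q\ne\varnothing$, then $\sigma<1$, and the infimum is attained by a sequence with $Q^n\in M^n_e$.*

(c) *There are $Q^n\in M_e^n$ with $(Q^n)\lhd(P^n)$ if and only if there are no $f^n\in\mathbf C^n$ for which $(f^n-1)$ is unanimously acceptable.*

Both theorems will be deduced from an alternative for arbitrary convex sets of claims.

THEOREM 4.3. *Let $\mathcal W^n\subseteq L^\infty(P^n)$ be nonempty, convex and weak-star compact. Suppose that $\|w\|_\infty\le L$ for all $n$ and all $w\in\mathcal W^n$. Then exactly one of the following holds:*

(I) *There is $\mathbf Q\in\mathcal Q$ with $\liminf_{n}\min_{w\in\mathcal W^n}E_{Q^n}[w]>0$.*

(II) *There are $f^n\in\mathbf C^n$ and $w^n\in\mathcal W^n$ such that $(f^n-w^n)$ is unanimously acceptable.*

*In case* (I), *one standard agent rejects all the sequences $(f^n-w^n)$. In case* (II), *the sequence can be chosen to be acceptable along an analytic free filter.*

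PROOF. Let $\mathbf Q\in\mathcal Q$, and let $u$ be the utility given by Lemma A.3, so that $u(0)=0$. For $f\in\mathbf C^n$ and $w\in L^\infty(P^n)$,

$$E_{Q^n}[w]\le E_{Q^n}[w-f]\le E_{Q^n}[(f-w)^-].$$

Hence for every $\eta>0$ there is $\delta>0$ such that, for all $n$ and $w$,

$$E_{Q^n}[w]>\eta\quad\Longrightarrow\quad E_{P^n}[u(f-w)]<-\delta\ \text{ for all }f\in\mathbf C^n.\tag{4.2}$$

If $\mathbf Q$ is as in (I), the standard agent with utility $u$ therefore rejects every sequence $(f^n-w^n)$, and (II) fails.

From now on suppose that (I) fails. For a finite sequence $s=(s_0,\dots,s_m)$ of positive integers, $m\ge0$, define a set of losses by

$$G^n(s)=\Bigl\{\frac1{s_0}+\sum_{j=1}^m2^jh_j:\ 0\le h_j\le1,\ E_{P^n}[h_j]\le\frac1{s_j}\Bigr\}.\tag{4.3}$$

This set is convex and weak-star compact in $L^\infty(P^n)$. Put

$$V(s)=\{n:\ \mathbf C^n\cap(\mathcal W^n-G^n(s))\ne\varnothing\}.$$

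For an infinite sequence $b=(b_0,b_1,\dots)$ of positive integers, write $b|m=(b_0,\dots,b_m)$.

CLAIM 1. *If $n\notin V(s)$, there is $Q\in M^n$ such that $E_Q[w]>1/s_0$ for all $w\in\mathcal W^n$ and, for $1\le j\le m$,*

$$P^n(B)\le1/s_j\quad\Longrightarrow\quad Q(B)\le L2^{-j}.$$

By Theorem 2.1, $\mathbf C^n$ is weak-star closed. It is disjoint from the weak-star compact convex set $\mathcal W^n-G^n(s)$. The Hahn–Banach theorem gives $Z\in L^1(P^n)$ with

$$\sup_{f\in\mathbf C^n}E_{P^n}[Zf]<\min_{w\in\mathcal W^n,\ g\in G^n(s)}E_{P^n}[Z(w-g)].$$

As $\mathbf C^n$ is a cone containing $-L^\infty_+$, the supremum is $0$ and $Z\ge0$. The strict inequality gives $Z\neq0$. By (2.1), the normalized $Z$ is the density of some $Q\in M^n$, and

$$E_Q[g]<E_Q[w]\le L\qquad\text{for all }g\in G^n(s),\ w\in\mathcal W^n.$$

The choices $g=1/s_0$ and $g=1/s_0+2^j\mathbb 1_B$ prove Claim 1.

CLAIM 2. *For every $b$ there is $m$ such that $V(b|m)$ is infinite.*

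Otherwise there are $b$ and integers $N_0<N_1<\cdots$ such that $n\notin V(b|m)$ for all $n\ge N_m$. For $N_m\le n<N_{m+1}$, let $Q^n$ be given by Claim 1 with $s=b|m$. For $n<N_0$, take any $Q^n\in M^n$.

Let $P^n(B^n)\to0$ and fix $j\ge1$. For large $n$ we have both $n\ge N_j$ and $P^n(B^n)\le1/b_j$, so $Q^n(B^n)\le L2^{-j}$. Since $j$ is arbitrary, $(Q^n)\lhd(P^n)$. Also $E_{Q^n}[w]>1/b_0$ for all $n\ge N_0$ and $w\in\mathcal W^n$. Thus (I) holds, a contradiction. This proves Claim 2.

We now choose the trades. There are uncountably many $b$, but only countably many finite sequences $s$. List those $s$ for which $V(s)$ is infinite as $s^1,s^2,\dots$, in such a way that each occurs infinitely often. Choose $n_1<n_2<\cdots$ with $n_k\in V(s^k)$. Then choose $f^{n_k}\in\mathbf C^{n_k}$ and $w^{n_k}\in\mathcal W^{n_k}$ with

$$w^{n_k}-f^{n_k}\in G^{n_k}(s^k).$$

In all other markets, take $f^n=0$ and any $w^n\in\mathcal W^n$. Define

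$$N(b)=\{n:\ f^n-w^n\ge-g\text{ for some }m\ge0\text{ and some }g\in G^n(b|m)\}.$$

CLAIM 3. *The sets $N(b)\cap[b_0,\infty)$ form a base of an analytic free filter $\mathfrak F$.*

By Claim 2, some initial segment of $b$ occurs infinitely often among the $s^k$. So $N(b)$ is infinite. If $b'\ge b$ coordinatewise, each element of $G^n(b'|m)$ is dominated by an element of $G^n(b|m)$, and hence $N(b')\subseteq N(b)$. Taking coordinatewise maxima shows that we have a filter base. The filter is free because $b_0$ is arbitrary.

For fixed $n$, the set $\{b:n\in N(b)\}$ is open in the product topology. Therefore

$$\{(b,B):\ N(b)\cap[b_0,\infty)\subseteq B\}$$

is closed. Its projection to $2^{\mathbb N}$ is $\mathfrak F$, which is thus analytic. This proves Claim 3.

Finally, fix an agent and $\eta>0$, and let $b$ be given by Lemma A.2. Since $u$ is nondecreasing, $E_{R^n}[u(f^n-w^n)]\ge u(0)-\eta$ for every $n\in N(b)$. So $(f^n-w^n)$ is acceptable along $\mathfrak F$. $\square$

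PROOF OF THEOREM 4.2. We first show that, for $\mathbf Q\in\mathcal Q$ and $\varepsilon\in(0,1]$,

$$\liminf_{n\to\infty}\min_{w\in D^{\varepsilon,n}}E_{Q^n}[w]>0\iff\operatorname{sing}(\mathbf Q)<\varepsilon.\tag{4.4}$$

For $w\in D^{\varepsilon,n}$ we have $E_{Q^n}[w]\ge\delta\,(\varepsilon-P^n(Z^n<\delta))$, which gives ($\Leftarrow$).

Conversely, let $\operatorname{sing}(\mathbf Q)\ge\varepsilon$. There are $n_1<n_2<\cdots$ such that the sets $A_k=\{Z^{n_k}<1/k\}$ have probabilities $p_k=P^{n_k}(A_k)\ge\varepsilon-1/k$. Put

$$h_k=\frac{\varepsilon-p_k}{1-p_k}\,\mathbb 1_{A_k^c}\ \text{ if }p_k<\varepsilon,\qquad h_k=0\ \text{ otherwise}.$$

Then $\mathbb 1_{A_k}+h_k\in D^{\varepsilon,n_k}$ and $E_{P^{n_k}}[h_k]\le1/k$. By Lemma A.1, $E_{Q^{n_k}}[h_k]\to0$. Since also $Q^{n_k}(A_k)\le1/k$, the lower limit in (4.4) is $0$.

(a) Apply Theorem 4.3 with $\mathcal W^n=D^{\varepsilon,n}$. By (4.4), alternative (I) holds exactly when $\sigma<\varepsilon$.

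(b) As $D^{1,n}=\{1\}$, (4.4) gives $\operatorname{sing}(\mathbf Q)<1$ for every $\mathbf Q\in\mathcal Q$. Choose $\mathbf Q_k\in\mathcal Q$ with $\operatorname{sing}(\mathbf Q_k)\to\sigma$, choose $\widetilde Q^n\in M_e^n$, and put

$$Q^n=2^{-n}\widetilde Q^n+(1-2^{-n})\sum_{k\ge1}2^{-k}Q_k^n\in M_e^n.$$

Dominated convergence shows that $(Q^n)\lhd(P^n)$. Since $Q^n\ge2^{-k-1}Q^n_k$, we get $\operatorname{sing}(\mathbf Q)\le\operatorname{sing}(\mathbf Q_k)$ for every $k$. Hence $\operatorname{sing}(\mathbf Q)=\sigma$.

(c) Combine (b) with the case $\varepsilon=1$ of (a). $\square$

PROOF OF THEOREM 4.1. (i) $\Rightarrow$ (ii) By Theorem 4.2(a), NUFL means that $\sigma=0$. Now use Theorem 4.2(b) and (4.1).

(ii) $\Rightarrow$ (iii) Apply Lemma A.1 with the roles of $P^n$ and $Q^n$ exchanged. For each $\varepsilon$ it gives $\eta>0$ with

$$E_{Q^n}[w]>\eta\qquad\text{for all }n\text{ and all }w\in D^{\varepsilon,n}.\tag{4.5}$$

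Then (iii) follows from (4.2), where $u$ depends only on $\mathbf Q$.

(iii) $\Rightarrow$ (i) is clear. $\square$

REMARK 4.4. The free lunch constructed above is also accepted by preferences that are not of expected utility type. Let $U^n:L^\infty(P^n)\to\mathbb R$ be monotone and quasi-concave with $U^n(0)=0$. Assume that for all $c,\eta>0$ there is $\rho>0$, independent of $n$, such that $U^n(-h)\ge-\eta$ whenever $0\le h\le c$ and $E_{P^n}[h]\le\rho$.

An element of $G^n(b|m)$ is a convex combination of $2/b_0$, the functions $2^{2j+1}h_j$ and $0$. The weights of the first two kinds are $1/2$ and $2^{-j-1}$. So, given $\eta$, for suitable $b$ we have $U^n(f^n-w^n)\ge-\eta$ for all $n\in N(b)$.

**5. Asymptotic market free lunch and superhedging.** In [14, Theorem 6.4], classes of utilities that may take the value $-\infty$ lead to weaker no-arbitrage conditions. Within $\mathbb U_*$, the choice of the class turns out to be almost irrelevant.

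COROLLARY 5.1. *Let $\mathbb U\subseteq\mathbb U_*$ contain a concave function $u$ with $u(x)<u(0)$ for all $x<0$. Then NAMFL($\mathbb U$) holds if and only if there are $Q^n\in M_e^n$ with $(Q^n)\lhd\rhd(P^n)$. This remains true if only sequences $w^n\in D^{\varepsilon,n}$, $n\in\mathbb N$, are allowed in place of nets.*

PROOF. If there is no such $(Q^n)$, the claims $(w^n)$ of a unanimous free lunch violate NAMFL($\mathbb U$). If $(Q^n)$ exists, take $R^n=Q^n$. By (4.5) and Jensen's inequality,

$$E_{Q^n}[u(f-w)]\le u(-\eta)<u(0)$$

for all $n$, $f\in\mathbf C^n$ and $w\in D^{\varepsilon,n}$. $\square$

For instance, $\mathbb U$ may consist of a single exponential utility, or be all of $\mathbb U_*$.

Theorem 4.3 also prices an arbitrary bounded sequence of claims. For prices of sequences of claims based on quantile hedging, see [1].

COROLLARY 5.2. *Let $\mathcal Q\ne\varnothing$, and let $w^n\in L^\infty(P^n)$ be uniformly bounded. Then*

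$$\sup_{\mathbf Q\in\mathcal Q}\ \liminf_{n\to\infty}E_{Q^n}[w^n]$$

*is the least $x\in\mathbb R$ for which there are $f^n\in\mathbf C^n$ such that $(x+f^n-w^n)$ is unanimously acceptable.*

PROOF. Apply Theorem 4.3 with $\mathcal W^n=\{w^n-x\}$. Alternative (I) holds exactly when $x$ is less than the supremum. $\square$

**6. The mode of convergence cannot be fixed in advance.** We first show that the agents need not share a subsequence, even if each may choose his or her own hedges. Examples in this spirit go back to [15] and [12].

EXAMPLE 6.1. Index one-period markets by the pairs of integers $3\le i\le j$, enumerated in any order. Market $(i,j)$ has three states, with probabilities $1-1/i-1/j$, $1/i$ and $1/j$. It has one asset, with price increments $1$, $-1$ and $-i$. A probability $(q_1,q_2,q_3)$ is a martingale measure if and only if

$$2q_2+(i+1)q_3=1.$$

Here $\mathcal Q=\varnothing$. Indeed, for $\mathbf Q\in\mathcal Q$, Lemma A.1 would give an $i$ such that $q_2\le1/4$ in all the markets $(i,j)$. Then $q_3\ge1/(2i+2)$ for every $j$, although the third state has probability $1/j\to0$. So there is a unanimous free lunch of size $1$.

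On the other hand, every subsequence of markets has a further subsequence of one of two types.

1. The index $i$ is constant. Take $q_2=(1-1/j)/2$ and $q_3=1/(j(i+1))$. The densities are bounded above and bounded away from $0$.
2. The index $i$ tends to infinity. Take $q_2=1/i$ and $q_3=(1-2/i)/(i+1)$. Both measures concentrate on the first state, so their total variation distance tends to $0$.

In both cases the martingale measures are equivalent and bicontiguous, so Theorem 4.1(iii) applies to the further subsequence. Consequently there are no $\varepsilon>0$, $n_k\uparrow\infty$ and $w^k\in D^{\varepsilon,n_k}$ such that

$$\liminf_{k\to\infty}\ \sup_{f\in\mathbf C^{n_k}}E_{P^{n_k}}[u(f-w^k)]\ge u(0)\qquad\text{for all }u\in\mathbb U_2.$$

One might still hope for a weaker, but fixed, notion of limit. To rule this out, take $\Omega=\mathbb Z$ with $P(\{0\})=1/2$ and $P(\{k\})=2^{-|k|-2}$ for $k\ne0$. Let $\mathbb X=(\mathbb R^{\mathbb Z})^{\mathbb N}$, a Polish space in the product topology.

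A sequence $X=(X_n)\in\mathbb X$ of bounded functions defines a large market on $(\Omega,P)$. Its $n$th market has one period, trivial initial information and price increments $X_1,\dots,X_n$. Thus $\mathbf K^n$ is the linear span of $X_1,\dots,X_n$. The sets $D^{\varepsilon,n}$ do not depend on $n$ and are denoted by $D^\varepsilon$. Call $X$ *regular* if every $X_n$ is bounded and (3.1) holds.

THEOREM 6.2. (a) *There is no coanalytic set, and in particular no Borel set, $\mathcal N\subseteq\mathbb X$ such that a regular $X$ satisfies NUFL if and only if $X\in\mathcal N$.*

(b) *For every analytic free filter $\mathfrak F$ there is a regular $X$ that violates NUFL and has the following property. There are no $\varepsilon>0$, $f_k\in\bigcup_n\mathbf C^n$ and $w_k\in D^\varepsilon$ such that*

$$\{k:E_P[u(f_k-w_k)]\ge u(0)-\eta\}\in\mathfrak F\qquad\text{for all }u\in\mathbb U_2,\ \eta>0.\tag{6.1}$$

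In (b) the markets may be used in any order and any number of times, and only standard agents are consulted. Ordinary convergence, convergence in density and iterated limits are all given by Borel filters. So the analytic filter of Theorem 4.2 has to depend on the market. Part (a) rules out every condition that quantifies only over countably many portfolios, tolerances and agents.

The proof encodes trees as markets. The space $\mathrm{Tr}$ of trees on $\mathbb N$ is described in Section A.3.

LEMMA 6.3. *There is a continuous map $T\mapsto X^T$ from $\mathrm{Tr}$ to $\mathbb X$ such that every $X^T$ is regular and:*

(i) *if $T$ has an infinite branch, there is $Q\sim P$ with $E_Q[X^T_n]=0$ for all $n$;*

(ii) *if $T$ has no infinite branch, $X^T$ admits a unanimous free lunch of size $1/2$.*

PROOF. Let $T^\uparrow$ be the set of sequences $t=(t_1,\dots,t_m)$ for which some $r\in T$ of length $m$ satisfies $r_j\le t_j$ for all $j$. Enumerate the nonempty finite sequences of positive integers. If $t=(t_1,\dots,t_m)$ is the $n$th one, put

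$$g_n=\begin{cases}\sum_{j=1}^m2^j\,\mathbb 1_{[t_j,\infty)},&\text{if }t\notin T^\uparrow,\\[2pt] \mathbb 1_{[1,\infty)},&\text{if }t\in T^\uparrow.\end{cases}$$

With $c_n=2^n\|g_n\|_\infty$, define

$$X_n^T=\mathbb 1_{\{0\}}-g_n+c_n\mathbb 1_{\{-n\}}.$$

Each $X^T_n$ depends on only finitely many coordinates of $T$, so the map is continuous.

Let $\mu$ be a finite measure on $\mathbb N$ that charges every point, and let $I\subseteq\mathbb N$. Suppose that there is $a$ with $0<a<\int g_n\,d\mu$ for all $n\in I$. Extend $\mu$ to $\mathbb Z$ by $\mu(\{0\})=a$ and

$$\mu(\{-n\})=\frac{\int g_n\,d\mu-a}{c_n}\ \text{ for }n\in I,\qquad \mu(\{-n\})=2^{-n}\ \text{ for }n\notin I.$$

For $n\in I$ we have $0<\mu(\{-n\})\le2^{-n}\mu(\mathbb N)$. Normalizing therefore gives a probability $Q\sim P$ with $E_Q[X_n^T]=0$ for all $n\in I$. For finite $I$ a suitable $a$ always exists, so $X^T$ is regular.

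(i) Let $(\beta_1,\beta_2,\dots)$ be a branch of $T$. Take $\mu=P|_{\mathbb N}+\sum_{j\ge1}2^{-j}\delta_{\beta_j}$. If $t\notin T^\uparrow$, then $t_j<\beta_j$ for some $j\le m$, and so $\int g_n\,d\mu\ge2^j\mu(\{\beta_j\})\ge1$. If $t\in T^\uparrow$, then $\int g_n\,d\mu=\mu(\mathbb N)\ge1$. Hence we may take $I=\mathbb N$ and $a=1/2$.

(ii) Fix an agent and $\eta>0$, and let $b$ be given by Lemma A.2. Choose $t_j\in\mathbb N$ with $P([t_j,\infty))\le1/b_j$ for $j\ge1$. The sequences $r\in T$ that satisfy $r_j\le t_j$ in all their coordinates form a finitely branching subtree of $T$. By König's lemma this subtree is finite. So $(t_1,\dots,t_m)\notin T^\uparrow$ for all large $m$.

For the infinitely many corresponding indices $n$,

$$X_n^T-\mathbb 1_{\{0\}}\ge-(1/b_0+g_n)\qquad\text{and}\qquad 1/b_0+g_n\in G^n(b|m).$$

Therefore $f^n=X^T_n$ and $w^n=\mathbb 1_{\{0\}}$ form a unanimous free lunch of size $1/2$. $\square$

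PROOF OF THEOREM 6.2. Let $\mathrm{IF}$ be the set of trees with an infinite branch. By Lemma 6.3 and Theorem 4.1, $X^T$ satisfies NUFL if and only if $T\in\mathrm{IF}$.

(a) The preimage of $\mathcal N$ under $T\mapsto X^T$ would be $\mathrm{IF}$. This set is not coanalytic, by Theorem A.4(i).

(b) Let $\mathbb Y$ be the standard Borel space of all $y=(T,l,(\theta_k),(w_k))$, where $T\in\mathrm{Tr}$, $l\in\mathbb N$, each $\theta_k$ is a finitely supported real sequence, and $w_k\in D^{1/l}\subseteq[0,1]^{\mathbb Z}$. Define the bounded functions

$$\ell_k(y)=\Bigl(\sum_n\theta_{k,n}X_n^T-w_k\Bigr)^-.$$

Let $A$ be the set of $(y,z)\in\mathbb Y\times L^1(P)$ such that

$$\{k:E_P[|z|\,\ell_k(y)]\le1/i\}\in\mathfrak F\qquad\text{for all }i\in\mathbb N.$$

The maps $(y,z)\mapsto E_P[|z|\ell_k(y)]$ are Borel and $\mathfrak F$ is analytic, so $A$ is analytic.

Each section $A_y$ is a linear subspace of $L^1(P)$. If it is comeager, it meets each of its translates and therefore equals $L^1(P)$. By Theorem A.4(ii), the set $\{y:A_y=L^1(P)\}$ is analytic. So is its projection $\mathcal B$ to $\mathrm{Tr}$.

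Let $T\in\mathrm{IF}$, let $Q$ be as in Lemma 6.3(i), and put $z=dQ/dP$. For every $y$ with first coordinate $T$ and every $k$,

$$E_P[z\,\ell_k(y)]\ge E_Q[w_k]\ge\inf_{w\in D^{1/l}}E_Q[w]>0.$$

So $z\notin A_y$. This shows that $\mathcal B\subseteq\mathrm{Tr}\setminus\mathrm{IF}$. Since $\mathrm{Tr}\setminus\mathrm{IF}$ is not analytic, there is a tree $T$ that belongs neither to $\mathrm{IF}$ nor to $\mathcal B$. We claim that $X=X^T$ has the required properties.

It violates NUFL because $T\notin\mathrm{IF}$. Suppose that (6.1) holds for some $\varepsilon$, $f_k$ and $w_k$. Choose $l\ge1/\varepsilon$ and $\theta_k$ with $f_k\le\sum_n\theta_{k,n}X^T_n$. This defines a point $y\in\mathbb Y$ with $\ell_k(y)\le(f_k-w_k)^-$.

Given $z\in L^1(P)\setminus\{0\}$, apply Lemma A.3 to the constant sequence of measures with density $|z|/E_P[|z|]$. Condition (6.1) for the resulting utility shows that $z\in A_y$. Hence $A_y=L^1(P)$ and $T\in\mathcal B$, a contradiction. $\square$

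## APPENDIX

**A.1. Contiguity.** The following facts are standard; see [14, Lemmas A.10 and A.11].

LEMMA A.1. *Let $Q^n\ll P^n$, with densities $Z^n$. The following conditions are equivalent:*

(i) $(Q^n)\lhd(P^n)$.

(ii) *For every $\eta>0$ there is $\rho>0$ such that, for all $n$ and all measurable $0\le h\le1$, $E_{P^n}[h]\le\rho$ implies $E_{Q^n}[h]\le\eta$.*

(iii) $\lim_{\kappa\to\infty}\sup_nE_{P^n}[(Z^n-\kappa)^+]=0$.

In [14], (ii) is stated for indicators. The version for functions follows from (iii) and the inequality $Z^nh\le\kappa h+(Z^n-\kappa)^+$.

**A.2. Two estimates for utility functions.** The sets $G^n(s)$ are those of (4.3).

LEMMA A.2. *For every agent and every $\eta>0$ there is a sequence $b$ such that*

$$E_{R^n}[u(-g)]\ge u(0)-\eta\qquad\text{for all }n,\ m\text{ and }g\in G^n(b|m).$$

PROOF. We may assume that $u(0)=0$. By left continuity, choose $b_0$ with $u(-2/b_0)\ge-\eta/2$. By Lemma A.1, choose $b_j$ for $j\ge1$ so large that, for all $n$,

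$$P^n(B)\le4^jb_0/b_j\quad\Longrightarrow\quad|u(-2^{j+2})|\,R^n(B)\le\eta2^{-j-1}.$$

Let $g=1/b_0+\sum_{j=1}^m2^jh_j\in G^n(b|m)$, and put $B_j=\{h_j>4^{-j}/b_0\}$. By Markov's inequality, $P^n(B_j)\le4^jb_0/b_j$. Moreover,

$$g\le\frac2{b_0}+\sum_{j=1}^m2^j\,\mathbb 1_{B_j}.$$

At a point lying in no $B_j$, this gives $g\le2/b_0$. Otherwise it gives $g\le2^{J+2}$, where $J$ is the largest index of a set $B_j$ containing the point. Since $u\le0$ on $(-\infty,0]$, it follows that

$$u(-g)\ge u(-2/b_0)+\sum_{j=1}^mu(-2^{j+2})\,\mathbb 1_{B_j}.$$

Taking $R^n$-expectations completes the proof. $\square$

The next lemma is a variant of the de la Vallée Poussin criterion and takes the place of the Orlicz space arguments of [14].

LEMMA A.3. *Let $Q^n\ll P^n$ and $(Q^n)\lhd(P^n)$. There is $u\in\mathbb U_2$, vanishing on $[0,\infty)$, with the following property. For every $\eta>0$ there is $\delta>0$ such that, for all $n$ and all $Y\in L^\infty(P^n)$,*

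$$E_{P^n}[u(Y)]\ge-\delta\quad\Longrightarrow\quad E_{Q^n}[Y^-]\le\eta.$$

PROOF. Choose $1\le\kappa_0\le\kappa_1\le\cdots$ with $\sup_nE_{P^n}[(Z^n-\kappa_j)^+]\le2^{-j}$. For $x\ge0$ put $\phi_j(x)=(x-j)^+\wedge1$, so that $x=\sum_{j\ge0}\phi_j(x)$. The function $F=\sum_{j\ge0}\kappa_j\phi_j$ is finite, increasing and convex on $[0,\infty)$. Hence $u(x)=-F(x^-)$ belongs to $\mathbb U_2$.

For $\lambda\ge1$,

$$Z^n\phi_j(Y^-)\le\lambda\kappa_j\phi_j(Y^-)+(Z^n-\lambda\kappa_j)^+.$$

Summing over $j$ and integrating gives

$$E_{Q^n}[Y^-]\le-\lambda E_{P^n}[u(Y)]+r(\lambda),\qquad r(\lambda)=\sum_{j\ge0}\sup_nE_{P^n}[(Z^n-\lambda\kappa_j)^+].$$

By Lemma A.1 and dominated convergence, $r(\lambda)\to0$ as $\lambda\to\infty$. Choose $\lambda$ with $r(\lambda)\le\eta/2$ and put $\delta=\eta/(2\lambda)$. $\square$

**A.3. Two results from descriptive set theory.** A subset of a standard Borel space is *analytic* if it is a Borel image of a Polish space or is empty. It is *coanalytic* if its complement is analytic. Analytic sets are closed under countable unions and intersections and under Borel images and preimages.

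A *tree* on $\mathbb N$ is a set of finite sequences of positive integers that is closed under taking initial segments. The trees form a closed subset $\mathrm{Tr}$ of $2^{\mathbb N^{<\mathbb N}}$. An *infinite branch* of $T$ is an infinite sequence all of whose initial segments lie in $T$.

THEOREM A.4 ([10, Theorems 27.1 and 29.22]). (i) *The set of trees with an infinite branch is complete analytic. In particular, it is not coanalytic.*

(ii) (Novikov) *Let $\mathbb Y$ be a standard Borel space, $E$ a Polish space and $A\subseteq\mathbb Y\times E$ analytic. Then $\{y:A_y\text{ is comeager in }E\}$ is analytic.*
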